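\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\LP}{\operatorname{LP}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Support-distribution conditions in every dimension]{The
Support-Distribution Conditions for Dually Quasi-MSRD Codes Reduce to
Three Inequalities}
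\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fan proved that the formal support counts of a maximum sum-rank distance
code with $m$ columns in every block are nonnegative once a single one
of them is. The size of such a code is a power of $Q=q^m$. We extend the
theorem to every size $AQ^{N-d}$, where $N$ is the number of rows, $d$
is the distance parameter, $Q\ge3$, and $A\in[1,Q]$ is real. This covers
the dually quasi-MSRD codes of every dimension. All counts are
nonnegative if and only if three explicit ones are, of total dimensions
$d+1$, $d+2$, and $d+4$. For $A\ge3$ the first suffices, and for $A=2$
none of the three can be omitted. We deduce closed formulas for the
optimum of Delsarte's linear program in a range of parameters where it
lies below the Singleton bound. For the Hamming scheme, they allow the
distance or the Singleton exponent to be about twice as large as in the
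result of Delsarte and Piret.
\end{abstract}
\maketitle

\section{Introduction}

If a linear sum-rank-metric code and its dual both have the largest
minimum distance that their dimensions allow, then the parameters
determine how many codewords have each support. Byrne,
Gluesing-Luerssen, and Ravagnani \cite{BGR} found these numbers for
maximum sum-rank distance (MSRD) codes, and Xia and Fu \cite{XF} found
them in the remaining dimensions, where the codes are called dually
quasi-MSRD. A negative value of either formula rules out a code. For
MSRD codes, Fan \cite{Fan} proved the conjecture
\cite[Conjecture~VI.8]{BGR} that only one value has to be examined. We
show that this is false in some of the remaining dimensions, and we find
the criterion that holds in all of them.

\subsection{Sum-Rank-Metric Codes}

Fix a prime power $q$ and integers $m\ge n_1\ge\cdots\ge n_t\ge1$, and
put $Q:=q^m$ and $N:=\sum_in_i$. A \emph{code} is a subset of
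$\Pi:=\bigoplus_i\mathbb F_q^{n_i\times m}$. The summands are the
\emph{blocks}, and $n_i$ is the \emph{length} of the $i$-th block. The
weight of an element is the sum of the ranks of its components, and its
\emph{support} is the tuple of their column spaces. Linearity refers to
$\mathbb F_q$, and duality to the trace form.

A code of minimum distance $d$ has at most $Q^{N-d+1}$ elements, and it
is \emph{MSRD} if it meets this Singleton bound. A linear code of
dimension $m(N-d)+a$ with $0<a<m$ is \emph{dually quasi-MSRD} if it has
minimum distance $d$ and its dual has minimum distance $N-d+1$.

\subsection{Support Distributions and Fan's Theorem}

In both cases the size of the code is $AQ^{N-d}$, with $A=Q$ and $A=q^a$
respectively. The number of codewords with a given nonzero support of
dimension vector $\bu$ is an explicit number $\omega_{d,A}(\bu)$, which
makes sense for every real $A$. Let $\bg_s$ be the dimension vector that
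selects the first $s$ rows of $\Pi$, and let
$S(\bu):=\sum_i(q^{u_i}-1)/(q-1)$. Fan's theorem
\cite[Theorem~2.1]{Fan} states that, for $1\le d<N$, the function
$\omega_{d,Q}$ is nonnegative if and only if $S(\bg_{d+1})\le Q+1$.

\subsection{Main Results}

Let $Q\ge3$ and $1\le A\le Q$. Theorem~\ref{thm:main} states that
$\omega_{d,A}$ is nonnegative if and only if it is nonnegative at
\[
 \bg_{d+1},\qquad \bg_{d+2},\qquad \bg_{d+4},
\]
where indices larger than $N$ are ignored. For $A\ge3$ the criterion
collapses to
\[
 (A-1)\,S(\bg_{d+1})\le AQ-1,
\]
and $A=Q$ gives Fan's inequality. Thus one inequality settles every
dimension when $q\ge3$, and every dimension $m(N-d)+a$ with $a\ge2$ when
$q=2$. For $q=2$ and $a=1$, Examples~\ref{ex:two} and~\ref{ex:four} give
infinite families in which only the second, or only the third, of the
three inequalities fails.

Because $A$ is real, we can vary it until one of the inequalities for
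the code or its dual becomes tight. The resulting distribution is an
optimal solution of Delsarte's linear program
(Theorem~\ref{thm:lp}). For example, take the Hamming scheme of length
$N$ over $\mathbb F_Q$ with $Q\ge4$, and put $k=N-d+1$. We obtain the
optimum whenever
\begin{equation}\label{eq:hamming-range}
 2\le d,k\le2Q-2\qquad\text{and}\qquad (d-Q)_+(k-Q)_+\le Q,
\end{equation}
where $y_+:=\max\{y,0\}$. Corollary~\ref{cor:range} gives a similar
range for arbitrary block lengths. Appendix~\ref{app} shows that the
same inequalities also control the support counts of subcodes of every
dimension.

Section~\ref{sec:reduction} carries Fan's reduction to the vectors
$\bg_s$ over to general $A$. The counts then become alternating sums of
elementary symmetric polynomials whose last term is damped by a factor
$\theta\in[0,1]$. In \cite{Fan} one has $\theta=1$, and the sums of even
order are automatically nonnegative. For $\theta<1$ they are the main
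difficulty. Section~\ref{sec:sums} reduces all even orders $r\ge6$ to a
bound on one ratio $e_5/e_4$, and Section~\ref{sec:proof} derives that
bound from the block structure.

As in \cite{Fan}, all blocks have the same number of columns. We do not
treat unequal column numbers, and we do not claim that nonnegativity
implies the existence of a code.

\subsection{Related Work}

The closest work is \cite{Fan}. The generating function, the exchange
argument, and the idea of an induction in steps of two come from there.
The rank-metric and Hamming-metric cases of the distribution in \cite{XF}
appear in \cite{CGLR} and \cite{MR}. Distributions of nonintegral size
are the quasicodes of Cohn and Zhao \cite{CZ}. Astore and Zullo
\cite{AZ} study the existence of $\mathbb F_Q$-linear MSRD codes by
geometric methods.

Delsarte's program for the sum-rank metric was set up in \cite{AGKP} and
compared with eigenvalue and semidefinite bounds in \cite{AKPZ}. In the
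Hamming scheme its optimum is $Q^k$ for $Q\ge\max\{d,k+1\}$, by work of
Delsarte and Piret; see \cite[Section~4.3.2]{D73} and
\cite[Theorem~3.1(b)]{SW}. The joint inequality of
\cite[Corollary~6.2]{Fan} is the sum-rank form of that condition. In the
Hamming case, our bound $M_1$ below is the Plotkin bound after
shortening, and for $d=3$ and $Q<N\le2Q$ our bound $M_2$ is the
ratio-type bound of \cite{ACF}. What we add in that case is their
optimality, together with $M_4$, throughout~\eqref{eq:hamming-range}.

\section{Formal Support Counts and the Main Theorem}

Let $1\le d\le N$. Write $\mathcal I$ for the set of integer vectors
$\bu$ with $0\le u_i\le n_i$, and put $|\bu|:=\sum_iu_i$ and
$\bn:=(n_1,\ldots,n_t)$. For $0\le s\le N$, the \emph{greedy vector}
$\bg_s$ is the lexicographically largest $\bu\in\mathcal I$ with
$|\bu|=s$. We use $[z^r]$ for coefficient extraction and define
\[
 P_{\bu}(z):=\prod_{i=1}^t\prod_{j=0}^{u_i-1}(1-q^jz),\qquad
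 f_\ell(\bu):=[z^{|\bu|-\ell}]P_{\bu}(z).
\]
Tuples $\bU$ of subspaces $U_i\subseteq\mathbb F_q^{n_i}$ form a lattice
under inclusion. Let $\mu$ be its M\"obius function and
$|\bU|:=|\dim\bU|$. By the $q$-binomial theorem,
\begin{equation}\label{eq:mobius}
 \sum_{\bT\le\bV\le\bU}\mu(\bV,\bU)\,z^{|\bU|-|\bV|}
 =P_{\dim\bU-\dim\bT}(z).
\end{equation}
For real $A\in[1,Q]$, the \emph{formal support counts} are
\[
 \omega_{d,A}(\bu):=\sum_{\ell=d}^{|\bu|}(AQ^{\ell-d}-1)f_\ell(\bu).
\]
Note that $\omega_{d,1}=\omega_{d+1,Q}$. M\"obius inversion gives
\begin{equation}\label{eq:moments}
 1+\sum_{\bV\le\bU}\omega_{d,A}(\dim\bV)=\max\{1,AQ^{|\bU|-d}\}.
\end{equation}
In a linear MSRD or dually quasi-MSRD code of size $AQ^{N-d}$ and
distance $d$, the right side is the number of codewords with support
contained in $\bU$. So $\omega_{d,A}$ is the support distribution of
\cite{BGR,XF} on nonzero supports.

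\begin{theorem}\label{thm:main}
Let $Q\ge3$ and let $A\in[1,Q]$ be real. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega_{d,A}(\bu)\ge0$ for all $\bu\in\mathcal I$;
\item $\omega_{d,A}(\bg_{d+r})\ge0$ for each $r\in\{1,2,4\}$ with
$d+r\le N$.
\end{enumerate}
If $A\ge3$ and $d<N$, they are also equivalent to
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $(A-1)S(\bg_{d+1})\le AQ-1$.
\end{enumerate}
\end{theorem}

We call the inequalities in (ii) the \emph{tests} of orders $1$, $2$,
and $4$. For $Q=2$, the integer values of $A$ are covered by Fan's
theorem, and Example~\ref{ex:Q2} shows that the statement fails for real
$A$.

\section{A Generating Function and Reduction to Greedy Vectors}
\label{sec:reduction}

\subsection{Reduction to Greedy Vectors}

Summing two geometric series gives, for $|\bu|=d+r$ with $r\ge0$,
\begin{equation}\label{eq:gf}
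 \omega_{d,A}(\bu)=[z^r]\,P_{\bu}(z)\,
 \frac{(A-1)+(Q-A)z}{(1-z)(1-Qz)}.
\end{equation}
The value is $A-1$ for $r=0$ and $AQ-1-(A-1)S(\bu)$ for $r=1$. In
particular, (iii) is the test of order $1$. The next lemma is
\cite[Lemma~3.2]{Fan} with $A$ in place of $Q$.

\begin{lemma}\label{lem:greedy}
If $\omega_{d,A}(\bg_s)\ge0$ for $d<s\le N$, then $\omega_{d,A}\ge0$ on
$\mathcal I$.
\end{lemma}

\begin{proof}
We use induction on $s=|\bu|$, the range $s\le d$ being clear. Sorting
$\bu$ in nonincreasing order keeps it in $\mathcal I$ and preserves
$P_{\bu}$. Suppose that $\bu$ is sorted and differs from $\bg_s$. Let
$i$ be the first index with $u_i<n_i$ and $j$ the last with $u_j>0$, so
that $j>i$. Let $\bv$ be $\bu$ with its $j$-th coordinate lowered by
one, and $\bu'$ be $\bv$ with its $i$-th coordinate raised by one. Then
$P_{\bu}=P_{\bu'}+(q^{u_i}-q^{u_j-1})zP_{\bv}$, so
\[
 \omega_{d,A}(\bu)=\omega_{d,A}(\bu')
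 +(q^{u_i}-q^{u_j-1})\,\omega_{d,A}(\bv)\ge\omega_{d,A}(\bu').
\]
The vector $\bu'\in\mathcal I$ is sorted and lexicographically larger
than $\bu$, so repetition ends at $\bg_s$.
\end{proof}

\subsection{Normalization}

Let $\alpha_1,\ldots,\alpha_N$ list the numbers $1,q,\ldots,q^{n_i-1}$
for $i=1,\ldots,t$ in turn. Put
\[
 x_j:=\alpha_{j+1}/Q,\qquad X_n:=\{x_1,\ldots,x_n\},\qquad
 B:=X_d,\qquad \theta:=\frac{(A-1)Q}{A(Q-1)}.
\]
Sets of entries are always multisets. Each $x_j$ lies in $[1/Q,1/q]$,
and $x_{j+1}$ is either $qx_j$ or $1/Q$. As $A$ increases from $1$ to
$Q$, the number $\theta$ increases from $0$ to $1$. Write $e_j(X)$ for
the elementary symmetric polynomials of $X$, and define
\[
 D_r(X):=\sum_{j<r}(-1)^je_j(X)+(-1)^r\theta\,e_r(X),\qquad
 F_r:=D_r(X_{d+r-1}).
\]
Then $D_r(X)=[z^r]\frac{\theta+(1-\theta)z}{1-z}\prod_{x\in X}(1-xz)$.
Hence
\begin{equation}\label{eq:adjoin}
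 D_r(X\cup\{x\})=D_r(X)-xD_{r-1}(X).
\end{equation}
Canceling the factor $1-\alpha_1z$ in~\eqref{eq:gf} and rescaling $z$
gives
\begin{equation}\label{eq:normalized}
 \omega_{d,A}(\bg_{d+r})=A(Q-1)Q^{r-1}F_r .
\end{equation}
We must therefore show that $F_1,F_2,F_4\ge0$ implies $F_r\ge0$ for all
$r\le N-d$. As a function of $\theta$, the number $F_r$ increases for
even $r$ and decreases for odd $r$.

If $d=1$, then $F_r=\prod_{j\le r}(1-x_j)-(-1)^r(1-\theta)\prod_{j\le
r}x_j\ge0$, since $x_j\le1/2$. In Sections~\ref{sec:sums}
and~\ref{sec:proof} we assume $d\ge2$ and $\theta>0$, and we put
\[
 \rho:=\frac{1-\theta}{\theta},\qquad \lambda:=e_1(B).
\]
The test $F_1\ge0$ reads $\lambda\le1/\theta=1+\rho$.

\section{Damped Alternating Sums of Elementary Symmetric Polynomials}
\label{sec:sums}

\subsection{Elementary Estimates}

For a multiset $X$ of $L$ positive numbers and $1\le j\le L+1$, put
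$a_j(X):=e_j(X)/e_{j-1}(X)$ and $\Lambda_j(X):=ja_j(X)$. By Newton's
inequalities, $a_j(X)$ is nonincreasing in $j$. The following facts are
classical in substance; compare \cite{ML}.

\begin{lemma}\label{lem:ratio}
Let $1\le j\le L$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $0\le\Lambda_j(X)-\Lambda_{j+1}(X)\le\max X$. In particular,
$\Lambda_j(X)\le e_1(X)$.
\item For $x>0$ one has
$a_{j+1}(X\cup\{x\})\le a_j(X)\le a_j(X\cup\{x\})$, and the last ratio
is nondecreasing in $x$.
\item If $j\ge3$, replacing an entry by two positive entries with the
same sum does not decrease $a_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$ put $\pi_0(x):=0$ and
\[
 \pi_j(x):=\frac{x\,e_{j-1}(X\setminus\{x\})}{e_j(X)}
 =\frac{x}{x+a_j(X\setminus\{x\})}.
\]
Counting each monomial once for each of its variables gives, for
$0\le j\le L$,
\begin{equation}\label{eq:pi}
 \sum_{x\in X}\pi_j(x)=j,\qquad
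 \Lambda_{j+1}(X)=\sum_{x\in X}x\,(1-\pi_j(x)).
\end{equation}
The differences $\pi_j(x)-\pi_{j-1}(x)$ are nonnegative and sum to $1$.
So $\Lambda_j-\Lambda_{j+1}$ is a weighted mean of the entries, which
proves (1).

For (2), the ratio $a_{j+1}(X\cup\{x\})=(e_{j+1}+xe_j)/(e_j+xe_{j-1})$
increases with $x$ from $a_{j+1}(X)$ toward $a_j(X)$. The same holds
with $j-1$ in place of $j$ when $j\ge2$, and $a_1=e_1$.

For (3), let $X'$ consist of the other entries and let $x,y$ be the new
ones. Then $e_j$ and $e_{j-1}$ grow by $xy\,e_{j-2}(X')$ and
$xy\,e_{j-3}(X')$. The quotient of these increments is
$a_{j-2}(X')\ge a_{j-1}(X)\ge a_j(X)$.
\end{proof}

The next proof is a smoothing argument of the kind used by Hoeffding
\cite{H}.

\begin{lemma}\label{lem:two-thirds}
Let $\theta\ge2/3$ and let $X$ be a multiset in $[0,1/2]$. Then
$D_2(X)\ge0$. If $e_1(X)\le9/4$, then also $D_4(X)\ge0$.
\end{lemma}

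\begin{proof}
We may take $\theta=2/3$. Suppose that $D_{r-2}\ge0$ on all multisets in
$[0,1/2]$. By~\eqref{eq:adjoin},
\[
 D_r(X'\cup\{x,y\})=D_r(X')-(x+y)D_{r-1}(X')+xyD_{r-2}(X'),
\]
so moving two entries apart with fixed sum does not increase $D_r$. We
may continue until at most one entry lies strictly between $0$ and
$1/2$, and $D_r$ is affine in that entry. Thus $D_r(X)\ge
h_r(2e_1(X))$, where $h_r$ interpolates linearly the values $h_r(n)$ of
$D_r$ on $n$ copies of $1/2$.

This applies to $r=2$ because $D_0=\theta$, and
$h_2(n)=(n-3)(n-4)/12\ge0$ for integers $n$. It therefore applies to
$r=4$. The values $h_4(0),\ldots,h_4(5)$ are
$1,\frac12,\frac14,\frac18,\frac1{24},-\frac1{24}$, so $h_4\ge0$ on
$[0,9/2]$.
\end{proof}

\subsection{The Induction Steps}

For $3\le r\le N-d$ put
\[
 W:=X_{d+r-3},\qquad x:=x_{d+r-2},\qquad y:=x_{d+r-1},\qquad
 \sigma:=x+y,
\]
and $H_j:=\rho\,e_{j-1}(W)-e_j(W)$. The multiset $W$ has at least $r-1$
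entries, and $D_j(W)-D_{j-1}(W)=(-1)^{j-1}\theta H_j$. With
\eqref{eq:adjoin} this gives
\begin{align}
 F_r&=(1-y)F_{r-1}+(-1)^{r-1}\theta\,(H_r+xH_{r-1}),\label{eq:one}\\
 F_r&=(1-x)(1-y)F_{r-2}
      +(-1)^{r-1}\theta\,\bigl(H_r-(1-\sigma)H_{r-1}\bigr).
      \label{eq:two}
\end{align}

\begin{lemma}\label{lem:odd}
Let $r\ge3$ be odd. If $F_{r-2}\ge0$, $F_{r-1}\ge0$, and
$\Lambda_{r-1}(W)\le\rho+r(1-\sigma)$, then $F_r\ge0$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_{r-1}(W)$ and $e=e_{r-1}(W)$. By
Lemma~\ref{lem:ratio}(1),
\[
 H_{r-1}=e\Bigl(\frac{(r-1)\rho}{\Lambda}-1\Bigr),\qquad
 H_r\ge e\Bigl(\rho-\frac\Lambda r\Bigr).
\]
If $(r-1)\rho\ge\Lambda$, both are nonnegative and~\eqref{eq:one}
applies. Otherwise $H_{r-1}<0$, and $1-\sigma\ge(\Lambda-\rho)/r$ gives
\[
 H_r-(1-\sigma)H_{r-1}\ge
 e\Bigl(\rho-\frac\Lambda r+\frac{\Lambda-\rho}{r}
 \Bigl(1-\frac{(r-1)\rho}{\Lambda}\Bigr)\Bigr)
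 =\frac{e\,(r-1)\rho^2}{r\Lambda}\ge0.
\]
Now~\eqref{eq:two} applies.
\end{proof}

\begin{lemma}\label{lem:even}
Suppose that $N\ge d+6$ and $F_4\ge0$. Let $\rho_0,a_0,\sigma_0,c_0$
satisfy
\[
 \rho\ge\rho_0,\qquad
 a_5(X_{d+3})\le a_0\le\min\{\rho_0,1-\sigma_0\},
\]
with $x_j\le c_0$ for all $j$ and $x_j+x_{j+1}\le\sigma_0$ for all
$j>d$. If
\[
 \Psi:=(1-\sigma_0)(\rho_0-a_0)-a_0\rho_0+\frac{a_0(5a_0-c_0)}6\ge0,
\]
then $F_r\ge0$ for every even $r$ with $6\le r\le N-d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:two} and induction, it is enough to prove
$(1-\sigma)H_{r-1}\ge H_r$ for each such $r$. Put $a=a_{r-1}(W)$.
Lemma~\ref{lem:ratio}(2) gives $a\le a_5(X_{d+3})\le a_0$, and
Lemma~\ref{lem:ratio}(1) gives $a_r(W)\ge a-(a+c_0)/r\ge(5a-c_0)/6$.
Since $a\le\rho$,
\begin{align*}
 \frac{(1-\sigma)H_{r-1}-H_r}{e_{r-2}(W)}
 &=(1-\sigma)(\rho-a)-a\bigl(\rho-a_r(W)\bigr)\\
 &\ge(1-\sigma_0)(\rho-a)-a\rho+\frac{a(5a-c_0)}6 .
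\end{align*}
The last expression is nondecreasing in $\rho$ because
$a\le1-\sigma_0$. At $\rho=\rho_0$ its derivative in $a$ is at most
$5a/3-\rho_0-(1-\sigma_0)$, which is negative on $(0,a_0]$. So the
expression is at least $\Psi$.
\end{proof}

\section{The Block Structure and the Proof of the Main Theorem}
\label{sec:proof}

Assume $Q\ge3$. We call the parameters \emph{ternary} if $Q=3$,
\emph{binary} if $x_j=1/2$ for some $j>d$, and \emph{regular} otherwise.
Put $p:=\sum_{x\in B}x^2$.

Suppose that $F_1,F_2\ge0$. Then $D_2(B)=F_2+x_{d+1}F_1\ge0$, so
$\lambda-1\le\theta e_2(B)\le(\lambda^2-p)/(2\lambda)$. Thus
\begin{equation}\label{eq:lambda}
 p\le\lambda(2-\lambda),\qquad\text{and in particular}\quad\lambda<2.
\end{equation}

\subsection{The Regular Case}

\begin{lemma}\label{lem:regular}
For regular parameters, $x_j\le1/3$ and $x_j+x_{j+1}\le1/2$ for all
$j>d$. If $N\ge d+4$ and $\lambda<3/2$, then $e_1(X_{d+3})\le9/4$.
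\end{lemma}

\begin{proof}
If $q\ne3$, then $x_j\le1/4$ for $j>d$, and everything follows. If
$q=3$, then $m\ge2$. Every entry is $1/3$ or at most $1/9$, and no two
entries $1/3$ are adjacent. Three consecutive entries sum to at most
$5/9$ if $m\ge3$, and to at most $7/9$ if $m=2$. In the latter case
$e_1(X_{d+3})$ is a multiple of $1/9$ below $41/18$, hence at most
$20/9$.
\end{proof}

The following estimate is the main step.

\begin{lemma}\label{lem:structure}
For regular parameters with $N\ge d+4$,
\[
 \Lambda_5(X_{d+3})\le\max\{3/2,\lambda\}.
\]
\end{lemma}

\begin{proof}
Put $X=X_{d+3}$, $Y=\{x_{d+1},x_{d+2},x_{d+3}\}$, and
$\gamma=e_1(Y)/4$. We assume $a_5(X)>3/10$ and prove
$\Lambda_5(X)\le\lambda$. By~\eqref{eq:pi},
\[
 \lambda-\Lambda_5(X)=\sum_{x\in X}(x-\gamma)\,\pi_4(x).
\]

\textit{Comparison of weights.} Let $x\ge x'$ be two entries of $X$, and
put $a=a_3(X\setminus\{x,x'\})$. By Lemma~\ref{lem:ratio}(2),
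$a\ge a_5(X)>3/10$. Hence
\[
 \frac{\pi_4(x)}{\pi_4(x')}=\frac{x\,(x'+a)}{x'(x+a)}
 \ge\frac{x\,(x'+3/10)}{x'(x+3/10)}.
\]
So $\pi_4(x)(x+3/10)/x$ is nondecreasing in $x\in X$. Choose $\kappa>0$
that separates its values for $x\le\gamma$ from those for $x>\gamma$.
Then
\[
 \lambda-\Lambda_5(X)\ge\kappa\sum_{x\in X}\varphi(x),\qquad
 \varphi(x):=\frac{x(x-\gamma)}{x+3/10}.
\]
The function $\varphi$ is convex on $[0,\infty)$. It remains to show
that $\sum_X\varphi\ge0$.

This is clear if $\gamma\le1/Q$, so assume $\gamma>1/Q$. The entries of
$Y$ are then not all equal, since equal consecutive entries are $1/Q$.
As $\varphi(1/Q)<0$, we may adjoin $\alpha_1/Q=1/Q$ to $X$. The enlarged
multiset consists of whole blocks, at most one initial part of a block,
and $Y$.

\textit{The negative terms.} In a block or part of a block, let $y$ be
the largest entry below $\gamma$. The negative values of $\varphi$ there
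have absolute sum at most
\begin{equation}\label{eq:loss}
 \frac{10}3\sum_{j\ge0}\frac y{q^j}\Bigl(\gamma-\frac y{q^j}\Bigr)
 =\frac{10}3\Bigl(\frac{q\gamma y}{q-1}-\frac{q^2y^2}{q^2-1}\Bigr)
 \le\frac{5(q+1)}{6(q-1)}\gamma^2 .
\end{equation}
The bound is $\frac52\gamma^2$ for $q=2$ and at most $\frac53\gamma^2$
for $q\ge3$.

\textit{The partial block and $Y$.} By convexity,
\[
 \sum_{x\in Y}\varphi(x)\ge3\varphi(4\gamma/3)
 =\frac{4\gamma^2}{e_1(Y)+9/10}.
\]
For $q=2$ we have $e_1(Y)\le\frac14+\frac14+\frac18$, so this exceeds
$\frac52\gamma^2$. For $q\ge3$ we have $e_1(Y)\le1$, so it exceeds
$\frac53\gamma^2$. Thus $Y$ compensates for the partial block.

\textit{A whole block.} Let $c\le1/2$ be its largest entry. The block
lengths are nonincreasing, so $c\ge\max Y$. If $c\ge2\gamma$, then
$\varphi(c)\ge2\gamma^2/(4/5)=\frac52\gamma^2$, which compensates
for~\eqref{eq:loss}.

If $c<2\gamma$, then $\max Y$ is smaller than the sum of the other two
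entries of $Y$. These are powers of $q$, so $\max Y$ occurs twice. It
exceeds $1/Q$, so its occurrences are not adjacent. This forces
$(x_{d+1},x_{d+2},x_{d+3})=(q,1,q)/Q$. Now $q/Q\le c<(2q+1)/(2Q)$, so
the block is $\{1/Q,q/Q\}$. Its mean exceeds $\gamma=(2q+1)/(4Q)$, and
by convexity its contribution is nonnegative.
\end{proof}

\subsection{The Binary and Ternary Cases}

For binary parameters, $q=2$ and $m\ge2$. An entry $1/2$ ends a block of
length $m$, so every block that meets $B$ has length $m$. Also
$x_j+x_{j+1}\le3/4$ for all $j$.

\begin{lemma}\label{lem:binary}
Let the parameters be binary.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Lambda_2(B)\le\max\{3/4,\lambda-1/4\}$.
\item Suppose that $N\ge d+4$, and that $\lambda<3/2$ or
$F_1,F_2,F_4\ge0$. Then
\[
 e_1(X_{d+3})\le9/4,\qquad a_4(X_{d+3})\le5/16,\qquad
 a_5(X_{d+3})\le2/11.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
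(1) We have $\Lambda_2(B)=\lambda-p/\lambda$, so we may assume
$\lambda>3/4$. Then $B$ contains $h\ge1$ entries $1/2$ and meets at most
$h+1$ blocks. In the sum $p-\lambda/4=\sum_{x\in B}x(x-1/4)$, each entry
$1/2$ contributes $1/8$. The negative terms from one block have absolute
sum at most $\sum_{j\ge3}2^{-j}(1/4-2^{-j})=1/24$. Hence
$p\ge\lambda/4$.

(2) \textit{Case $d\le2m-2$.} Let $Z_m$ consist of two copies of
$\{2^{-1},\ldots,2^{-m}\}$ and one more entry $2^{1-m}$. If $d\le m-2$,
then $n_1=m$, and otherwise $n_1=n_2=m$. In either case $X_{d+3}$ arises
from $Z_m$ by deleting or decreasing entries. In particular,
$e_1(X_{d+3})\le e_1(Z_m)=2$. Moreover, $Z_{m+1}$ arises from $Z_m$ by
splitting the extra entry into three. By Lemma~\ref{lem:ratio}(2) and
(3), the ratios $a_4,a_5$ of $X_{d+3}$ are at most the corresponding
ratios of coefficients of the limit
\[
 \prod_{j\ge1}(1+2^{-j}z)^2
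 =\Bigl(1+z+\frac{z^2}3+\frac{z^3}{21}+\frac{z^4}{315}
 +\frac{z^5}{9765}+\cdots\Bigr)^2 .
\]
Its coefficients of $z^3,z^4,z^5$ are $16/21$, $67/315$, and $374/9765$.
The ratios are $67/240<5/16$ and $374/2077<2/11$.

\textit{Case $d\ge2m-1$.} Here $n_1=n_2=n_3=m$, and $B$ contains
$X_{2m-1}$. If $m\ge3$, then $\lambda\ge2-3/Q\ge13/8$ and $p\ge5/8$.
This contradicts both $\lambda<3/2$ and~\eqref{eq:lambda}. So $m=2$. If
$d\ge5$, then $\lambda\ge2$, which is again impossible. Hence
$d\in\{3,4\}$, and
\[
 512\prod_{x\in X_6}(1+xz)=(8+6z+z^2)^3
 =512+1152z+1056z^2+504z^3+132z^4+18z^5+z^6 .
\]
For $d=3$ the three bounds can be read off. For $d=4$ we have
$\lambda=3/2$, so $F_1,F_4\ge0$ by hypothesis. But $F_1\ge0$ gives
$\theta\le2/3$, and then
$512F_4=(132\theta-88)-x_7(416-504\theta)<0$.
\end{proof}

\begin{lemma}\label{lem:ternary}
Let $Q=3$, $N\ge d+4$, and $F_1,F_2,F_4\ge0$. Then
$a_5(X_{d+3})\le1/5$, and $F_4\ge0$ also holds at $\theta=3/4$.
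\end{lemma}

\begin{proof}
All entries equal $1/3$, so $d\le5$ by~\eqref{eq:lambda}. For $d=5$ we
would have $\theta\le3/5$ and $F_4=(70\theta-51)/81<0$. Hence $d\le4$
and $a_5(X_{d+3})=(d-1)/15\le1/5$. For $d=4$ we have
$F_4=(35\theta-24)/81$, and for $d\le3$ Lemma~\ref{lem:two-thirds}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies the other conditions. For the converses, the case
$d=1$ was settled in Section~\ref{sec:reduction}. The case $A=1$ follows
from (iii)$\Rightarrow$(i) for the pair $(d+1,Q)$, because
$\omega_{d,1}=\omega_{d+1,Q}$ and the test of order $2$ for $(d,1)$ is
(iii) for $(d+1,Q)$. So let $d\ge2$ and $A>1$.

\textit{Condition \textup{(iii)} implies \textup{(ii)}.} If $A\ge3$,
then $\theta>2/3$, and (iii) gives $\lambda<3/2$. When $N\ge d+4$, we
have $e_1(X_{d+3})\le9/4$ by Lemma~\ref{lem:regular} or
Lemma~\ref{lem:binary}. The same bound holds in the ternary case, where
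$\theta=1$ and $d\le3$. Lemma~\ref{lem:two-thirds} now gives the tests
of orders $2$ and $4$.

From here on assume (ii). By Lemma~\ref{lem:greedy}
and~\eqref{eq:normalized}, it suffices to prove $F_r\ge0$ for the
remaining $r\le N-d$.

\textit{Even $r\ge6$.} Put $\bar\theta=3/4$ in the ternary case and
$\bar\theta=2/3$ otherwise. If $\theta>\bar\theta$, then $\lambda<3/2$.
By Lemmas~\ref{lem:two-thirds}, \ref{lem:regular}, \ref{lem:binary},
and~\ref{lem:ternary}, the three tests then hold at $\bar\theta$ as
well. Since $F_r$ increases with $\theta$, we may assume in this step
that $\theta\le\bar\theta$. Thus $\rho\ge1/3$ in the ternary case and
$\rho\ge1/2$ otherwise. Apply Lemma~\ref{lem:even} with the following
values:
\[
\begin{array}{l|cccc|c}
 &\rho_0&a_0&\sigma_0&c_0&\Psi\\ \hline
 \text{regular}&\min\{\rho,1\}&(1+\rho_0)/5&1/2&1/2&
   (2\rho_0-1)(1-\rho_0)/12\\
 \text{binary}&1/2&2/11&3/4&1/2&1/968\\
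 \text{ternary}&1/3&1/5&2/3&1/3&0
\end{array}
\]
In each row $a_0\le\min\{\rho_0,1-\sigma_0\}$ and $\Psi\ge0$. The bound
$a_5(X_{d+3})\le a_0$ comes from Lemmas~\ref{lem:structure},
\ref{lem:binary}, and~\ref{lem:ternary}. In the first row we use
$\max\{3/2,\lambda\}\le1+\rho_0$, which follows from $\rho\ge1/2$,
$\lambda\le1+\rho$, and $\lambda<2$.

\textit{Odd $r\ge3$.} All even orders are now nonnegative, so by
induction we only have to check the last hypothesis of
Lemma~\ref{lem:odd}. In the regular and ternary cases $x_j\le1/3$ for
$j>d$, and
\[
 \Lambda_{r-1}(W)\le e_1(W)\le1+\rho+\frac{r-3}3
 =\rho+\frac r3\le\rho+r(1-\sigma).
\]
In the binary case $1-\sigma\ge1/4$, and Lemmas~\ref{lem:binary}
and~\ref{lem:ratio}(2) give $\Lambda_{r-1}(W)\le\rho+r/4$ as follows.
For $r=3$ we have $\Lambda_2(B)\le\rho+3/4$. For $r=5$ we have
$\Lambda_4(X_{d+2})\le4a_4(X_{d+3})\le5/4$. For $r\ge7$ we have
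$\Lambda_{r-1}(W)\le(r-1)a_5(X_{d+3})<r/4$.
\end{proof}

\section{The Dual Conditions and Delsarte's Linear Program}

Throughout this section $2\le d<N$ and $k:=N-d+1$.

\subsection{The Linear Program}

For $w\colon\mathcal I\to\mathbb R$ and $\bu=\dim\bU$, put
$b(\bu):=\sum_{\bV\le\bU}w(\dim\bV)$ and $M:=b(\bn)$. When $M>0$, define
$\widehat b$ and $\widehat w$ by
\begin{equation}\label{eq:macwilliams}
 \widehat b(\bu)=\sum_{\bV\le\bU}\widehat w(\dim\bV)
 =\frac{Q^{|\bu|}\,b(\bn-\bu)}{M}.
\end{equation}
Call $w$ \emph{feasible} if $w(\boldsymbol0)=1$, $w(\bu)=0$ for
$0<|\bu|<d$, $w\ge0$, and $\widehat w\ge0$. Let $\LP$ be the maximum of
$M$ over all feasible $w$.

This is Delsarte's program for the product of bilinear forms schemes
\cite{AGKP}, in the variables $w(\bu)\prod_i\qb{n_i}{u_i}$. Indeed, the
eigenvalues $K_h(i)$ of the scheme on $\mathbb F_q^{n\times m}$ are
determined by
$\sum_{h\le j}\qb{n-h}{n-j}K_h(i)=Q^j\qb{n-i}{j}$ \cite{D78}, which
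turns the Delsarte transform into~\eqref{eq:macwilliams}. Every code of
minimum distance at least $d$, linear or not, has at most $\LP$
elements.

Write $S_1:=S(\bg_{d+1})$ and, for $r<d$,
$\varepsilon_r:=e_r(\alpha_2,\ldots,\alpha_{k+r})$. Define
\begin{align*}
 M_1&:=Q^{k-1}\,\frac{S_1-1}{S_1-Q}&&\text{if }S_1>Q,\\
 M_r&:=Q^k\Bigl(1+\frac{\omega_{k+1,Q}(\bg_{k+r})}{\varepsilon_r}\Bigr)
 &&\text{if }r\in\{2,4\}\text{ and }r<d,
\end{align*}
and give these symbols the value $\infty$ otherwise. Explicitly, for
$d\ge3$,
\[
 M_2=Q^k\Bigl(1-\frac{(Q-1)(S(\bg_{k+2})-Q-1)}{\varepsilon_2}\Bigr).
\]
Put $M^*:=\min\{Q^k,M_1,M_2,M_4\}$.

\begin{theorem}\label{thm:lp}
One always has $\LP\le M^*$. Suppose that $Q\ge3$ and that, for some
$A\in[1,Q]$, both $\omega_{d,A}$ and $\omega_{k,Q/A}$ satisfy condition
\textup{(ii)} of Theorem~\ref{thm:main}. Then $\LP=M^*$.
\end{theorem}

\begin{proof}
\textit{The upper bounds.} Let $w$ be feasible and put $A'=Q^k/M$. For
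$|\bu|\ge k$ we have $b(\bn-\bu)=1$, so
$\widehat b(\bu)=A'Q^{|\bu|-k}$. The function $\widehat b$ is
nondecreasing and $\widehat b(\boldsymbol0)=1$. Hence $M\le Q^k$, and
$b(\bv)\ge Q^{|\bv|-|\bu|}b(\bu)$ whenever $\bv\le\bu$.

A tuple of dimension $\bg_{d+1}$ contains $S_1$ tuples of total
dimension $d$. So $\beta=b(\bg_{d+1})$ satisfies
$\beta\ge1+S_1(\beta/Q-1)$. Together with $M\le Q^{k-2}\beta$, this
gives $M\le M_1$.

For $r\in\{2,4\}$ with $r<d$ we truncate a M\"obius inversion, as in the
Bonferroni inequalities. Let $\dim\bU=\bg_{k+r}$. By~\eqref{eq:mobius},
\[
 \sum_{\bV\le\bU,\ |\bV|\ge k}\mu(\bV,\bU)\,\widehat b(\dim\bV)
 =\sum_{\bT\le\bU}\widehat w(\dim\bT)\,
 [z^r]\frac{P_{\dim\bU-\dim\bT}(z)}{1-z}.
\]
The coefficient on the right is $1$ for $\bT=\bU$. For every other
$\bT$ it is an elementary symmetric polynomial in positive numbers,
because $r$ is even. For $\bT=\boldsymbol0$ it is $\varepsilon_r$. So
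the right side is at least $\varepsilon_r$. Since
$\sum_{\ell\ge k}f_\ell(\bg_{k+r})=\varepsilon_r$, the left side equals
$A'(\varepsilon_r+\omega_{k+1,Q}(\bg_{k+r}))$. This proves $M\le M_r$.
The same computation shows, for every $A'\in[1,Q]$, that
\begin{equation}\label{eq:dualtest}
 \omega_{k,A'}(\bg_{k+r})
 =A'\bigl(\varepsilon_r+\omega_{k+1,Q}(\bg_{k+r})\bigr)-\varepsilon_r .
\end{equation}

\textit{Attainment.} For $A\in[1,Q]$ let $w_A$ equal $1$ at
$\boldsymbol0$ and $\omega_{d,A}$ elsewhere. By~\eqref{eq:moments} it
has $M=AQ^{k-1}$ and $\widehat b(\bu)=\max\{1,(Q/A)Q^{|\bu|-k}\}$. So
$\widehat w_A=\omega_{k,Q/A}$ away from $\boldsymbol0$. By
Theorem~\ref{thm:main}, $w_A$ is feasible exactly when three primal and
three dual tests hold.

The primal test of order $1$ says $M\le M_1$. By~\eqref{eq:dualtest},
the dual tests of orders $2$ and $4$ say $M\le M_2$ and $M\le M_4$. The
other three tests remain true when $A$ increases,
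by~\eqref{eq:normalized} and the monotonicity of $F_r$ in $\theta$. If
all six hold for some $A$, they therefore hold for
$A^*=M^*/Q^{k-1}\in[A,Q]$, and $w_{A^*}$ attains $M^*$.
\end{proof}

\begin{corollary}\label{cor:range}
Put $\Delta:=(S(\bg_{d+1})-Q-1)_+$ and
$\Delta':=(S(\bg_{k+1})-Q-1)_+$. Suppose that $\Delta\Delta'\le Q$.
Then $\LP=M^*$ in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Q\ge9$ and $\Delta,\Delta'\le(Q-3)/2$;
\item $Q\ge4$, all $n_i=1$, and $\Delta,\Delta'\le Q-2$. This is the
range~\eqref{eq:hamming-range}.
\end{enumerate}
\end{corollary}

\begin{proof}
The two tests of order $1$ hold when
\[
 A\le A_0:=\frac{Q+\Delta}{1+\Delta},\qquad
 \frac QA\le A_0':=\frac{Q+\Delta'}{1+\Delta'}.
\]
The hypothesis $\Delta\Delta'\le Q$ is equivalent to $A_0A_0'\ge Q$. In
case (1) we have $A_0,A_0'\ge3$ and $9\le Q\le A_0A_0'$. So there is an
$A$ with $3\le A\le A_0$ and $3\le Q/A\le A_0'$, and the remaining tests
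follow from Theorem~\ref{thm:main}.

In case (2) we can arrange the same with $2$ in place of $3$. It remains
to show that, for $n_i=1$ and $A\ge2$, the test of order $1$ implies the
others. Here $\theta\ge\theta_0:=Q/(2Q-2)$, so that test gives
$d\le2Q-2$. All entries are $1/Q$, so $F_r$ does not depend on $N$, and
we may take $N$ as large as we wish. For $d=2Q-2$ and $\theta=\theta_0$,
\[
 F_1=0,\qquad F_2=\frac1{2Q},\qquad F_4=\frac1{4Q^2}.
\]
By Theorem~\ref{thm:main}, all $F_r$ are nonnegative for these values.
By~\eqref{eq:adjoin}, lowering $d$ by one replaces $F_r$ by
$F_r+F_{r-1}/Q$, where $F_0=\theta$. Raising $\theta$ increases $F_2$
and $F_4$. This proves the claim.
\end{proof}

\subsection{None of the Three Tests Can Be Omitted}

The test of order $1$ is needed, as it is the only one when $N=d+1$. For
the other two take $A=2$. Then~\eqref{eq:normalized} reads
\[
 \omega_{d,2}(\bg_{d+r})=2(Q-1)\sum_{j<r}(-1)^jE_jQ^{r-1-j}+(-1)^rE_r,
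 \qquad E_j:=e_j(\alpha_2,\ldots,\alpha_{d+r}).
\]

\begin{example}\label{ex:two}
Let $q=2$ and $\bn=(m,m)$ with $m\ge3$. For the vector $\bn$ we have
$E_1=2Q-3$ and $E_2=(5Q-8)(Q-2)/3$. With $d=2m-2$,
\[
 \omega_{d,2}(\bg_{d+1})=\frac Q2+1>0,\qquad
 \omega_{d,2}(\bg_{d+2})=-\frac{Q^2-6Q+2}3<0 .
\]
So there is no dually quasi-MSRD code of dimension $2m+1$ on these
blocks.

On the dual side, take $d=3$. For $m\ge4$ we have $\Delta=0$ and
$\Delta'=Q/2-3$, and Corollary~\ref{cor:range} gives
\[
 \LP=M_2=Q^{2m-2}\,\frac{2Q^2-6Q+7}{(5Q-8)(Q-2)} .
\]
This is less than half of the Singleton bound, and the ratio tends to
$2/5$. The sphere-packing bound $Q^{2m}/(1+2(Q-1)^2)$ is more than half
of the Singleton bound. So, unlike the conditions for MSRD codes
\cite[Section~6]{Fan}, the new tests give bounds that are stronger than
sphere packing.
\end{example}

\begin{example}\label{ex:four}
Let $q=2$, let $m$ be even, and take $t=(2Q+4)/3$ blocks of length $2$
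with $d=N-4$. Then $S(\bg_{d+1})=2Q-1$. For $r=2$ and $r=4$, the $E_j$
are the coefficients of $(1+z)^{t-2}(1+2z)^{t-1}$ and
$(1+z)^{t-1}(1+2z)^t$. The counts at $\bg_{d+1},\bg_{d+2},\bg_{d+4}$ are
\[
 0,\qquad\frac{Q-1}3,\qquad-\frac{(Q-1)(24Q^2-49Q-8)}{18}.
\]
Only the last is negative. For $m=2$ the counts at
$\bg_5,\ldots,\bg_8$ are $0,1,15,-30$.
\end{example}

\begin{example}\label{ex:Q2}
Let $Q=2$ and $d=2$. Then $F_r\ge0$ for odd $r$, and
$F_r=2^{-r}(1-(r+1)(1-\theta))$ for even $r$. As $A$ increases to $2$,
the first negative count occurs at an arbitrarily large order. Hence the
hypothesis $Q\ge3$ in Theorem~\ref{thm:main} is necessary.
\end{example}

\appendix
\section{Support Counts of Subcodes}\label{app}

Let $A=q^a$ with $1\le a\le m$, and put
$\nu(\ell):=\max\{0,m(\ell-d)+a\}$. By~\eqref{eq:moments} and M\"obius
inversion, the number of $j$-dimensional subcodes whose supports span
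exactly $\bU$ is given formally by
\[
 \omega^{(j)}(\bU):=\sum_{\bT\le\bU}\mu(\bT,\bU)\qb{\nu(|\bT|)}{j}.
\]
These numbers impose no further condition.

\begin{proposition}
If $\omega_{d,A}\ge0$ on $\mathcal I$, then $\omega^{(j)}(\bU)\ge0$ for
all $j\ge1$ and all $\bU$.
\end{proposition}

\begin{proof}
We use $(q^j-1)\qb{\nu}{j}=(q^\nu-1)\qb{\nu-1}{j-1}$ and expand
$q^{\nu(|\bT|)}-1$ by~\eqref{eq:moments}. This gives
\[
 (q^j-1)\,\omega^{(j)}(\bU)=\sum_{\bV\le\bU,\ |\bV|\ge d}
 \omega_{d,A}(\dim\bV)\sum_{\bV\le\bT\le\bU}\mu(\bT,\bU)
 \qb{\nu(|\bV|)-1+m(|\bT|-|\bV|)}{j-1}.
\]
The inner sum counts the $(j-1)$-dimensional subspaces of
$\mathbb F_q^{\nu(|\bV|)-1}\oplus\bigoplus_i(U_i/V_i)^m$ whose
components in $(U_i/V_i)^m$ have entries spanning $U_i/V_i$ for every
$i$. It is therefore nonnegative.
\end{proof}

\end{document}
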